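\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb, enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\vol}{vol}

\title{Denominators of N\'eron--Tate heights over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a geometrically integral normal projective variety of positive dimension over any field $k$, and put $K=k(S)$. Consider an abelian variety $A$ of dimension $g$ over $K$ with a symmetric ample line bundle $L$. When $S$ is a curve, Yang \cite{Yan23} proved that every closed subvariety of $A$ has rational N\'eron--Tate height. We give an explicit denominator for this height, for $S$ of any dimension, and we show that its dependence on the degree of the subvariety is optimal for every $A$.

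The places of $K$ are the prime divisors $v$ of $S$, each counted with its degree $n_v$ for a fixed ample line bundle on $S$. Rigidify $L$, and let $\hat L$ be $L$ with its canonical metrics \cite{Zha95,Gub03}. Subvarieties are integral and defined over $K$. For a closed subvariety $Z$ of dimension $d$, write
\[
h(Z)=\langle\hat L^{d+1}|Z\rangle=(d+1)\deg_L(Z)\,\hat h_L(Z),
\]
where $\hat h_L$ is the N\'eron--Tate height. By N\'eron \cite{Ner65}, the heights of all points of $A(K)$ have a common denominator, which is controlled by the component groups. We ask what remains of this for subvarieties.

Let $r_v$ be the toric rank of the semi-stable reduction of $A$ over a finite extension of $K_v$, and set
\[
r=\max_v r_v,\qquad \rho=\min\{d+1,r\}.
\]
Choose positive integers $e,m$ with the following property. Every $K_v$ has a finite extension, of ramification index dividing $e$, over which $A$ has split semi-stable reduction with component group killed by $m$. If $A$ is semi-stable, one can take $e=1$ and any $m$ that kills the geometric component groups. For $x\geq1$, define
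\[
P_l(x)=\prod_{j=1}^{l}\lcm(1,2,\ldots,\lfloor x^j\rfloor),\qquad P_0(x)=1.
\]

\begin{thm}\label{MT1}
There is a constant $C_g\geq 1$, depending only on $g$, such that for every closed subvariety $Z$ of $A$ of dimension $d$,
\[
e\,(2m)^{d+1}\,P_\rho\big(C_g\,m^d\deg_L(Z)\big)\cdot h(Z)\in\ZZ.
\]
\end{thm}

Write $\den(x)$ for the denominator of $x\in\QQ$. Let $N_{\rm lcm}(D)$ and $N_{\max}(D)$ be the least common multiple and the maximum of $\den h(Z)$, taken over the closed subvarieties $Z$ of dimension $d$ with $\deg_L(Z)\leq D$.

\begin{thm}\label{MT2}
Assume $r\geq1$ and $0\leq d<g$. There are constants $c,C>0$, depending on $(K,A,L)$, such that for all large $D$,
\begin{gather}
P_\rho(cD)\ \big|\ N_{\rm lcm}(D)\ \big|\ P_\rho(CD),\label{LCM}\\
c\sqrt{D^\rho\log D}\ \leq\ \log N_{\max}(D)\ \leq\ C\sqrt{D^\rho\log D}.\label{MAX}
\end{gather}
If $d\geq1$, the same holds when only geometrically integral subvarieties are counted.
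\end{thm}

Thus, for fixed $d<g$, the numbers $h(Z)$ have a common denominator if and only if $A$ has potentially good reduction everywhere. Otherwise, every prime up to $(cD)^\rho$ occurs in a denominator in degree at most $D$, and no prime beyond $(CD)^\rho$ occurs. In particular, the heights of the divisors of $A$ determine $r$. Chebyshev's estimates give $\log N_{\rm lcm}(D)\asymp D^\rho$. This estimate and (\ref{MAX}) also hold for $\hat h_L$, because $\den\hat h_L(Z)/\den h(Z)$ is an integer dividing $(d+1)\deg_L(Z)$.

The closest earlier result is \cite[Theorem 1.1]{Yan23}. It was preceded by the formulas of de Jong \cite{dJ18} for tautological cycles on jacobians and of de Jong and Shokrieh \cite{dJS22} for theta divisors. Yang integrates over the skeleton of a semi-stable alteration of each subvariety met in an induction on the dimension, and obtains no bound for the denominator. We know of no earlier bound for general subvarieties of positive dimension.

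Our upper bounds use no alteration, so they also give a new proof of rationality. At a bad place, the canonical metric differs from a model metric by a linear combination of squares of model functions. For an elliptic curve, this is Tate's formula with the second Bernoulli polynomial. The identity
\[
f-\tfrac12f^2=\int_0^1\min\{f,t\}\,dt\qquad(0\leq f\leq1)
\]
then expresses the local height through integrals over cubes of dimension at most $d+1$. The integrands are weighted valuations of Chow forms, as in Mumford \cite{Mum77} and Philippon \cite{Phi91}. Hence they are piecewise linear, with integer coefficients and slopes $O(\deg_L Z)$. A moving argument borrowed from toric intersection theory shows that cubes of dimension greater than $r$ contribute only a bounded denominator. For the lower bounds we use, as Yang does, the induction formula of Chambert-Loir and Thuillier \cite{CLT09} and Gubler's description of canonical measures \cite{Gub10}.

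Section \ref{MLB} treats local heights and Chow forms, and section \ref{AV} treats canonical metrics and measures. Section \ref{PL} studies the denominators of integrals of piecewise linear functions. The two theorems are proved in section \ref{PF}.

\section{Metrized line bundles}\label{MLB}

We recall what we need from \cite{Zha95,Gub03,CLT09}, and then compute local heights for truncated model functions. Until section \ref{ALB}, $F$ is a complete discretely valued field with $v(F^*)=\ZZ$ and $|\cdot|=\exp(-v)$. We write $\CC_F$ for its completed algebraic closure, and $X$ is a projective variety over $F$. Tensor products are written additively.

\subsection{Metrics}\label{Met}

For a continuous function $f$ on $X^{\rm an}$, let $\OO(f)$ be the trivial line bundle with $-\log\|1\|=f$. We call a metric \emph{integral} if it is induced by a line bundle on a projective model over the valuation ring of $F$, with no root extracted. We call $f$ integral if $\OO(f)$ is. A metric is integral as soon as $X^{\rm an}$ is covered by finitely many strictly affinoid domains, each carrying a frame of norm one \cite[Section 2]{GM19}.

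A metric is \emph{nef} if, over $\CC_F$, it is a uniform limit of roots of metrics induced by nef models. Differences of nef metrized line bundles are \emph{integrable}.

Let $M$ be very ample, let $(s_j)$ be a finite family spanning $H^0(X,M)$, and let $(w_j)$ be real weights. The \emph{Fubini--Study metric}
\[
-\log\|s\|=v(s)-\min_j\{v(s_j)+w_j\},
\]
computed in any local frame, is nef. A line bundle on a projective model is a difference of two very ample ones. So every integral metric is a difference of two Fubini--Study metrics with zero weights.

\subsection{Local heights and Chambert-Loir measure}

Let $Z$ be an effective $d$-cycle on $X$. Let $\overline M_1,\ldots,\overline M_{d+1}$ be integrable, with rational sections $\sigma_i$ over $F$ whose divisors have no common point on $Z$. These data have a \emph{local height} $\lambda(Z)\in\RR$. It is symmetric and multilinear in the pairs $(\overline M_i,\sigma_i)$, continuous under uniform limits of nef metrics, and unchanged under extension of the valued field. If all the metrics are integral, it is an intersection number on a model, and hence an integer.

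If $\overline M_1=\OO(f)$ and $\sigma_1=1$, the local height does not depend on the other sections. We then write it as
\[
\langle\OO(f),\overline M_2,\ldots,\overline M_{d+1}|Z\rangle=\int f\,c_1(\overline M_2)\cdots c_1(\overline M_{d+1})\delta_Z.
\]
For nef metrics, the measure on the right is positive, of mass $M_2\cdots M_{d+1}\cdot Z$.

Suppose that each $\overline M_i$ is Fubini--Study, with sections $s_{ij}$ and weights $w_{ij}$. Let $R=\sum_\alpha R_\alpha U^\alpha\in F[U_{ij}]$ be the mixed Chow form of $Z$, that is, the resultant of the sections $\sum_jU_{ij}s_{ij}$ on $Z$. Its degree in the $i$th group of variables is $\prod_{i'\neq i}M_{i'}\cdot Z$. If $\sigma_i=\sum_ju_{ij}s_{ij}$, then
\begin{equation}\label{Chow}
\lambda(Z)=v(R(u))-\min_\alpha\{v(R_\alpha)+\alpha\cdot w\}.
\end{equation}
For $w=0$ this is the usual expression of a local height by a resultant; see \cite[Chapter 3]{CM21}. The case of rational $w$ follows by rescaling the $s_{ij}$ over a finite extension, and the general case by continuity.

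\subsection{Truncated functions}

Let $\mathcal C_l(n)$ be the set of functions on $\RR^l$ of the form
\[
\Phi(t)=\min_\alpha\{c_\alpha+\alpha\cdot t\},
\]
where $\alpha$ runs through a non-empty subset of $\ZZ^l\cap[-n,n]^l$ and $c_\alpha\in\ZZ$. For a function $f$, put $\tilde f=\int_0^1\min\{f,t\}\,dt$. Degrees of cycles refer to a fixed ample line bundle on $X$.

\begin{lem}\label{Trunc}
Let $1\leq l\leq d+1$, and let $f_1,\ldots,f_l$ and $\overline M_{l+1},\ldots,\overline M_{d+1}$ be integral. There is a constant $a$ such that, for every effective $d$-cycle $Z$, the function
\[
J_Z(t)=\big\langle\OO(\min\{f_1,t_1\}),\ldots,\OO(\min\{f_l,t_l\}),\overline M_{l+1},\ldots,\overline M_{d+1}\big|Z\big\rangle
\]
is a signed sum of $2^{d+1}$ elements of $\mathcal C_l(a\deg Z)$. Moreover, the $\OO(\tilde f_i)$ are integrable, and
\[
\langle\OO(\tilde f_1),\ldots,\OO(\tilde f_l),\overline M_{l+1},\ldots,\overline M_{d+1}|Z\rangle=\int_{[0,1]^l}J_Z(t)\,dt.
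\]
\end{lem}
\begin{proof}
For $i\leq l$, write $f_i=\min_jv(s_{ij})-\min_jv(s'_{ij})$, with two spanning families of sections of a very ample line bundle $M_i$. Then
\[
\min\{f_i,t_i\}=\min\{\min_jv(s_{ij}),\ \min_jv(s'_{ij})+t_i\}-\min_jv(s'_{ij}).
\]
So $\OO(\min\{f_i,t_i\})$ is a difference of two Fubini--Study metrics on $M_i$ with weights in $\{0,t_i\}$. For $i>l$, write $\overline M_i$ as a difference of Fubini--Study metrized bundles with zero weights. Choose general sections over $F$ and expand by multilinearity. By (\ref{Chow}), each of the $2^{d+1}$ terms lies in $\pm\mathcal C_l(a\deg Z)$.

The Riemann sums over $t_i\in[0,1]$ of these Fubini--Study metrics are nef and converge uniformly. The second assertion follows by multilinearity and continuity.
\end{proof}

\subsection{Adelic line bundles}\label{ALB}

Return to $K$, $A$ and $\hat L$, and normalize each place by $v(K^*)=\ZZ$. For rational sections of $L$ over $K$ in general position, we have the finite sum
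\begin{equation}\label{Global}
h(Z)=\sum_vn_v\lambda_v(Z),
\end{equation}
where $\lambda_v$ is the local height for $d+1$ copies of $\hat L$. The metric of $\hat L$ is integral at the places of good reduction.

Let $Y\subset A$ be a subvariety of dimension $d+1$, and put $\mu_v=c_1(\hat L)_v^{d+1}\delta_Y$. For a non-zero $\theta\in H^0(Y,aL)$, the induction formula \cite[Th\'eor\`eme 4.1]{CLT09} gives
\begin{equation}\label{Induction}
h({\rm div}\,\theta)=a\,h(Y)+\sum_vn_v\int\log\|\theta\|_v\,d\mu_v.
\end{equation}
Each integral is a difference of two local heights, so it is an integer at a place of good reduction.

\section{Abelian varieties}\label{AV}

In sections \ref{Ray}--\ref{Forms}, $F$ is as in section \ref{MLB}. The abelian variety $A$ is defined over $F$ and has split semi-stable reduction, of toric rank $r\geq1$, with component group killed by $m$.

\subsection{Raynaud extensions}\label{Ray}

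We use the uniformization theory of \cite{BL91}; see also \cite{FRSS18}, \cite[Section 4]{Gub10} and \cite[Section 4]{GS22}. There is an extension $q:E\to B$ of an abelian variety with good reduction by $\mathbb G_m^r$, and a covering $p:E^{\rm an}\to A^{\rm an}$. Let $\mathcal B$ be the abelian scheme extending $B$.

There is a continuous surjection $\val:E^{\rm an}\to\RR^r$, additive on $\CC_F$-points. Its $i$th coordinate is $-\log$ of the norm of a nowhere vanishing section of $q^*H_i$, where $H_i$ is an algebraically trivial line bundle on $\mathcal B$. The lattice $\Gamma=\val(\ker p)$ lies in $\ZZ^r$, and $\ZZ^r/\Gamma$ is the component group. Hence $m\ZZ^r\subset\Gamma$, and $\val$ induces a map
\[
\trop:A^{\rm an}\longrightarrow\RR^r/\Gamma\longrightarrow\TT:=\RR^r/\ZZ^r.
\]
We view a function $\psi$ on $\TT$ also as a periodic function on $\RR^r$, and we write $\OO(\psi)$ for $\OO(\psi\circ\trop)$.

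There is a line bundle $H$ on $\mathcal B$ with $p^*L\cong q^*H$ as cubical line bundles. The element of $\ker p$ above $\omega\in\Gamma$ rescales the model metric of $q^*H$ by an affine cocycle $Q(u+\omega)-Q(u)$ with integer coefficients. Here
\[
Q(u)=\tfrac12b(u,u)+\ell(u),\qquad b(\Gamma,\ZZ^r)\subset\ZZ,\qquad Q(\Gamma)\subset\ZZ,
\]
with $b$ symmetric positive definite and $\ell$ linear. The metric twisted by $Q$ is invariant under $\ker p$ and respects the cubical structure, so it is the canonical metric:
\[
p^*\hat L\cong q^*\overline H+\OO(Q\circ\val).
\]

Call a continuous function \emph{piecewise integral} if, on each cell of a locally finite rational polyhedral subdivision, it is affine with integer slopes and integer constant term. For an integer $a\geq0$ and a continuous function $\psi$ on $\TT$, we have the following.
\begin{enumerate}[(R1)]
\item If $aQ+\psi$ is piecewise integral, then $a\hat L+\OO(\psi)$ is integral.
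\item If $a>0$ and $aQ+\psi$ is convex, then $a\hat L+\OO(\psi)$ is nef.
\end{enumerate}
Property (R2) is proved in \cite[Section 4]{GS22}. For (R1), cover $A^{\rm an}$ by finitely many affinoids $q^{-1}(V)\cap\val^{-1}(\Delta)$, where $\Delta$ is a small rational polytope and $V$ is a formal affine open set trivializing $H$ and the $H_i$. On each of them, a frame of $aH$ times a suitable torus monomial and a power of a uniformizer has norm one. So the criterion of section \ref{Met} applies.

\subsection{Canonical metrics}

The matrix $\beta=mb$ has integer entries. Choose a basis of $\ZZ^r$ that is Minkowski reduced for $\beta$. By \cite[Chapter 12]{Cas78},
\begin{equation}\label{Mink}
|\beta_{ij}|\leq\min\{\beta_{ii},\beta_{jj}\},\qquad \sum_i\beta_{ii}u_i^2\ll_g\beta(u,u).
\end{equation}
Let $\ell_\nu$ run through the linear forms $u_i$ and $u_i+u_j$ $(i<j)$, and put
\[
f_\nu={\rm dist}(\ell_\nu,\ZZ).
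\]
These are piecewise integral functions on $\TT$. In the chosen coordinates they depend only on $r$.

\begin{prop}\label{Dec}
There are integers $c_\nu$ such that
\[
\overline M=2m\hat L+2\sum_\nu c_\nu\OO(\tilde f_\nu)
\]
is integral. Each of $\overline M$ and $\OO(\min\{f_\nu,t\})$, $0\leq t\leq1$, is a difference of two nef metrized line bundles whose underlying bundles have the form $aL$ with $0<a\ll_gm$.
\end{prop}
\begin{proof}
Write $\beta(u,u)=\sum c_\nu\ell_\nu^2$. The coefficient of $(u_i+u_j)^2$ is $\beta_{ij}$, and that of $u_i^2$ is $\beta_{ii}-\sum_{j\neq i}\beta_{ij}$. The linear form $2m\ell(u)=Q(mu)-Q(-mu)$ has integer coefficients. On the region where $f_\nu=|\ell_\nu-n|$, $n\in\ZZ$, we have
\[
\ell_\nu^2+2\tilde f_\nu=\ell_\nu^2+2f_\nu-f_\nu^2=2|\ell_\nu-n|+2n\ell_\nu-n^2.
\]
So $2mQ+2\sum c_\nu\tilde f_\nu$ is piecewise integral, and (R1) gives the first assertion.

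By (\ref{Mink}) and $\beta_{ii}\geq1$, there is a positive integer $a\ll_gm$ for which $aQ-\sum(2|c_\nu|+1)\ell_\nu^2$ is convex. Put $\chi_\nu=f_\nu-f_\nu^2$. As a function of $\ell_\nu$, the sum $\ell_\nu^2+\chi_\nu$ is piecewise linear, and its slope increases by $2$ at each integer. The slope of $\min\{f_\nu,t\}$ increases only at integers, and by at most $2$. Hence $\ell_\nu^2+\chi_\nu-\phi$ is convex for $\phi=\min\{f_\nu,t\}$, and by averaging also for $\phi=\tilde f_\nu$.

Write $\phi=\chi_\nu-(\chi_\nu-\phi)$. This expresses each of $\min\{f_\nu,t\}$ and $2\sum c_\nu\tilde f_\nu$ as $\psi_+-\psi_-$, with $aQ+\psi_\pm$ convex. Now apply (R2).
\end{proof}

\subsection{Products of many tropical functions}\label{Forms}

Let ${\rm PL}$ be the $\QQ$-vector space spanned by the piecewise integral functions on $\TT$. A rational triangulation of $\TT$ is \emph{fine} if the closed star of each vertex lifts to $\RR^r$, and pairwise adjacent vertices always span a simplex. By repeated barycentric subdivision, any finitely many elements of ${\rm PL}$ are affine on the simplices of one fine triangulation. They are then linear combinations of its hat functions $\phi_x$, where $\phi_x$ is $1$ at the vertex $x$ and $0$ at the other vertices.

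Let $l\geq2$. A symmetric $\QQ$-multilinear map $I:{\rm PL}^l\to\RR$ is \emph{local} if, for every fine triangulation and every vertex $x$,
\[
I(\phi_x,\psi,\cdot,\ldots,\cdot)=0
\]
whenever $\psi\in{\rm PL}$ is affine on each simplex and also affine on the whole closed star of $x$.

\begin{lem}\label{Local}
\begin{enumerate}[{\rm (a)}]
\item For an effective $d$-cycle $Z$ on $A$ and $2\leq l\leq d+1$, the map
\[
I_Z(\psi_1,\ldots,\psi_l)=\langle\OO(\psi_1),\ldots,\OO(\psi_l),\overline M,\ldots,\overline M|Z\rangle
\]
is local.
\item The real vector space of local maps is zero if $l>r+1$. It has dimension at most one if $l=r+1$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Work over $\CC_F$, with $Z$ irreducible and all the functions scaled to be piecewise integral. The triangulation lifts to $\RR^r/\Gamma$ and defines a Mumford model of $A$ \cite[Section 4]{Gub10}. This model is covered by formal open sets $\mathfrak U_\sigma$, whose generic fibers are the preimages of the simplices $\sigma$.

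Take a formal model of $Z$ with reduced special fiber that maps to the Mumford model and carries all the metrics. By \cite[Section 3]{Gub10},
\[
I_Z(\phi_x,\psi,\ldots)=\sum_W\phi_x(\trop\xi_W)\deg(\OO(\psi)\cdots|W).
\]
Here $W$ runs through the components of the special fiber, and $\xi_W$ reduces to the generic point of $W$.

Suppose $\phi_x(\trop\xi_W)\neq0$. Then $\xi_W$ lies over the open star of a lift $x'$ of $x$. If the image of $W$ meets $\mathfrak U_\sigma$, then so does the image of its generic point. Thus $\xi_W$ lies over $\sigma$, and $x'\in\sigma$. So $W$ maps into $\bigcup_{\sigma\ni x'}\mathfrak U_\sigma$. On this union, $q$ gives a morphism to $\mathcal B$. Since $\psi$ is affine on the star, the model of $\OO(\psi)$ there is the pullback of a linear combination of the $H_i$. It is therefore numerically trivial on $W$, and the term vanishes.

(b) We follow the moving argument for toric varieties \cite[Section 5.2]{Ful93}. Fix a fine triangulation, and evaluate a local map $I$ on monomials in the $\phi_x$. If distinct vertices $x,y$ are not adjacent, then $\phi_y$ vanishes on the closed star of $x$. So $I$ kills every monomial whose vertices do not span a simplex.

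Suppose the vertices span a simplex $\sigma$, and a vertex $x$ is repeated. Choose $\psi=\sum_y\psi(y)\phi_y$ affine on the star of $x$, equal to $1$ at $x$ and to $0$ at the other vertices of $\sigma$. Replacing one factor $\phi_x$ by $\psi$ gives the value zero. This expresses the value of our monomial through monomials with more distinct vertices. Hence, on the span of the $\phi_x$, the map $I$ is determined by its values $I(\sigma)$ on the products $\prod_{x\in\sigma}\phi_x$, for the simplices $\sigma$ with $l$ vertices. There are no such simplices if $l>r+1$.

Let $l=r+1$, and let $\sigma_1,\sigma_2$ share a facet, with opposite vertices $y_1,y_2$. Take $\psi$ affine and non-zero on the star of a vertex of this facet, and zero on the facet. Multiplying $\psi$ by the $r$ hat functions of the facet gives
\[
\psi(y_1)I(\sigma_1)+\psi(y_2)I(\sigma_2)=0,\qquad\psi(y_1)\psi(y_2)\neq0.
\]
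As $\TT$ is a connected manifold, one value $I(\sigma)$ determines all the others. Finally, two linearly independent local maps would remain independent on the hat functions of some fine triangulation, which we have just excluded.
\end{proof}

\subsection{Canonical measures}\label{CMS}

Return to the global situation. Let $Y\subset A$ be geometrically integral, let $v$ be a place, and let $\CC_v$ be the completed algebraic closure of $K_v$. We use the following results of Gubler \cite[Theorems 1.1 and 6.7]{Gub10} on the canonical measure $\mu_v$ of $Y$.

There is an alteration $Y'\to Y_{\CC_v}$ with a strictly semi-stable model, such that $\mu_v$ is the pushforward of a finite positive combination of Lebesgue measures on simplices $\Delta$ of the skeleton. These simplices have dimension at most $\dim Y$. On each of them, $\trop$ is affine and preserves the dimension, and their images cover $\trop(Y)$.

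The points of the skeleton are valuations of the function field of $Y'$. For a non-zero rational function $z$, the function $v(z)$ is piecewise affine with rational coefficients on $\Delta$ \cite[Theorem 5.1.1]{Ber04}, and the coordinates of $\Delta$ are of this form. In particular, a non-zero section $\theta$ of $aL$ on $Y_{K_v}$ has no zero on the compact support of $\mu_v$. By the ultrametric inequality,
\begin{equation}\label{LC}
\theta\longmapsto\int\log\|\theta\|_v\,d\mu_v\quad\text{is locally constant on }H^0(Y_{K_v},aL)\setminus\{0\}.
\end{equation}

\begin{prop}\label{Coord}
Let $0\leq d<g$, and let $v$ be a place with $r_v=r\geq1$. There exist a geometrically integral $Y\subset A$ of dimension $d+1$ and functions $z_1,\ldots,z_\rho\in K(Y)^*$ such that the pushforward $\eta$ of $\mu_v$ under $\tau=(v(z_1),\ldots,v(z_\rho))$ has the following properties.
\begin{enumerate}[{\rm (a)}]
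\item It is a finite sum of measures, each absolutely continuous with respect to the Lebesgue measure of a polytope $\Pi_i\subset\RR^\rho$, possibly of lower dimension.
\item Near $0$, it equals $\gamma\,du$ for a constant $\gamma>0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Y_1\subset A$ be a smooth geometrically connected curve cut out by $g-1$ very ample divisors, and let $Y_j$ be the sum of $j$ copies of $Y_1$. Over $\overline K$, the curve $Y_1$ meets every non-zero effective divisor, so it lies in no translate of a proper abelian subvariety. If $\dim Y_{j+1}=\dim Y_j$, then $Y_1-Y_1$ stabilizes $Y_j$, and so $Y_j=A$. Thus $\dim Y_j=j$ for $j\leq g$.

The set $\trop(Y_1)$ is a finite union of segments and points, and $\trop(Y_j)$ is its $j$-fold sum. Since $\trop(Y_g)=\TT$, the directions of the segments span $\RR^r$. Hence $Y=Y_{d+1}$ satisfies $\dim\trop(Y)=\rho$. So the simplices $\Delta$ attached to $Y$ have dimension at most $\rho$, and one of them has dimension $\rho$.

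In that simplex, take a point $\xi$ whose $\rho$ coordinates, together with $1$, are linearly independent over $\QQ$. Restricting the valuation $\xi$ to $K(Y)$ does not change the rational rank of its value group. Indeed, $\overline K(Y)$ is dense in $\CC_v(Y)$, and the other extensions involved are algebraic. So we can choose $z_j\in K(Y)^*$ such that $1$ and the coordinates of $\tau(\xi)$ are linearly independent over $\QQ$.

Subdivide all the simplices into rational polytopes on which $\tau$ is affine, and let the $\Pi_i$ be their images. Then (a) holds, and the density is a positive constant on each $\Pi_i$ of dimension $\rho$. A rational polytope containing $\tau(\xi)$ has dimension $\rho$. Choose a rational point $u^0$ inside such a $\Pi_i$, away from all the boundaries and all the polytopes of lower dimension. Let $\pi\in K$ be a uniformizer at $v$, and let $N$ be a positive integer with $Nu^0\in\ZZ^\rho$. Replacing $z_j$ by $z_j^N\pi^{-Nu^0_j}$ gives (b).
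\end{proof}

\section{Piecewise linear functions}\label{PL}

We will use that $P_l(x)$ divides $P_{l'}(x')$ when $l\leq l'$ and $x\leq x'$, and that
\begin{equation}\label{Absorb}
a\,P_l(x)\ \big|\ P_l(ax)\qquad(a,l\in\ZZ_{\geq1},\ x\geq1).
\end{equation}
The latter holds because $a\lcm(1,\ldots,n)=\lcm(a,2a,\ldots,na)$.

\begin{lem}\label{Upper}
Let $l\geq1$ and $n\geq2$.
\begin{enumerate}[{\rm (a)}]
\item If $J$ is piecewise integral on $[0,1]^l$ with slopes in $[-n,n]^l$, then $\int_{[0,1]^l}J$ is rational, and its denominator divides $P_l\big((l+1)!^2\,n\big)$.
\item If $J\in\mathcal C_l(n)$, then $\log\den\int_{[0,1]^l}J\ll_l\sqrt{n^l\log n}$.
\end{enumerate}
\end{lem}
\begin{proof}
After adding an integer, we may assume that $J>0$ on the cube. The integral is the volume of
\[
\Omega=\{(t,y):t\in[0,1]^l,\ 0\leq y\leq J(t)\}.
\]

(a) Consider the hyperplanes $t_i=0$, $t_i=1$, $y=0$ and the graphs of the affine pieces of $J$. The region $\Omega$ is a union of closed chambers of this arrangement, so it suffices to treat one such chamber $\Pi$. For each non-empty face $G$ of $\Pi$, choose a point $x_G$ in its affine span. Then
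\begin{equation}\label{Flag}
(l+1)!\vol(\Pi)=\sum_{G_1\supset\cdots\supset G_{l+1}}\pm\det(x_{G_1}-x_\Pi,\ldots,x_{G_{l+1}}-x_\Pi),
\end{equation}
where $G_j$ has codimension $j$ and the signs depend only on the flags. Indeed, if each $x_G$ lies in the relative interior of $G$, this is the barycentric subdivision. Both sides are polynomial in the $x_G$, so the identity holds in general.

Take $x_\Pi=0$. The affine span of a face $G$ of codimension $j$ is cut out by $j$ independent equations of the arrangement. If $y$ does not occur in them, the span contains an integer point. Otherwise, their matrix has a non-zero $j\times j$ minor that includes the column of $y$. This minor has absolute value at most $j!\,n^{j-1}$. By Cramer's rule, we can choose $x_G$ whose coordinates have a common denominator at most $j!\,n^{j-1}$. Each determinant in (\ref{Flag}) then has denominator dividing $P_l((l+1)!\,n)$. We conclude by (\ref{Absorb}).

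(b) Now $\Omega$ is convex. Its vertices above the vertices of the cube are integer points. Any other vertex is $(t,J(t))$, with $t$ interior to a face of the cube of some dimension $j\geq1$. Restrict $J$ to this face. The slopes attaining the minimum at $t$ span a $j$-dimensional lattice polytope $\Delta_t\subset[-n,n]^j$, the superdifferential at $t$. For distinct $t$ in the same face, these polytopes have disjoint interiors.

Choose $j+1$ affinely independent slopes attaining the minimum. They give $j$ integer equations for $t$, with non-zero determinant of absolute value at most $j!\vol(\Delta_t)$. This determinant is a denominator for the vertex. Hence the denominators of all the vertices of $\Omega$ have sum $O_l(n^l)$.

By Landau's theorem \cite{Lan03}, positive integers with sum at most $x$ have least common multiple at most $\exp(O(\sqrt{x\log x}))$. So the vertices have a common denominator $N$ with $\log N\ll_l\sqrt{n^l\log n}$. Finally, $(l+1)!\,N^{l+1}\vol(\Omega)\in\ZZ$.
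\end{proof}

Both bounds are attained by modifications in an arbitrarily small cube. Fix $l\geq1$ and $0<\varepsilon<1$, and put $U=(-\varepsilon,\varepsilon)^l$. Define
\[
\mathcal I(n)=\Big\{\int_{\RR^l}(\Phi_1-\Phi_2)\,du:\ \Phi_1,\Phi_2\in\mathcal C_l(n),\ \Phi_1=\Phi_2\text{ outside }U\Big\}\subset\QQ.
\]

\begin{lem}\label{Lower}
For all large integers $n$, the following hold.
\begin{enumerate}[{\rm (a)}]
\item Every common denominator of $\mathcal I(2n)$ is divisible by $P_l(n)$.
\item Some $x\in\mathcal I(n)$ satisfies $\log\den(x)\gg_{l,\varepsilon}\sqrt{n^l\log n}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Fix a prime $p$, and put $w_0=1$. For $1\leq j\leq l$, choose an integer $w_j\in(n^j/2,n^j]$ divisible by the largest power of $p$ not exceeding $n^j$. Since $w_j\leq2nw_{j-1}$, the greedy algorithm gives
\[
w_j=\sum_{i<j}a_{ji}w_i,\qquad a_{ji}\in\ZZ\cap[0,2n].
\]
Put
\[
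y_0=1-\sum_{j\geq1}a_{j0}u_j,\qquad y_i=u_i-\sum_{j>i}a_{ji}u_j\quad(1\leq i\leq l).
\]
Then $\sum_{i=0}^lw_iy_i=1$, and $u\mapsto(y_1,\ldots,y_l)$ has determinant one.

Let $\Phi_1=\min_{0\leq i\leq l}y_i$ and $\Phi_2=\min\{0,\Phi_1\}$. They differ only where all $y_i\geq0$. There $u_j\geq0$ by descending induction, and $1\geq\sum_{i\geq j}w_iy_i\geq w_ju_j$. So this region lies in $[0,2/n]^l\subset U$.

Put $W=\sum_{i=0}^lw_i$. For $0\leq s\leq1/W$, the simplex $\{\Phi_1\geq s\}$ has volume $(1-sW)^l/(l!\,w_1\cdots w_l)$. Therefore
\begin{equation}\label{Tent}
\int(\Phi_1-\Phi_2)\,du=\frac1{(l+1)!\,W\,w_1\cdots w_l}.
\end{equation}
This denominator is divisible by the $p$-part of $P_l(n)$.

(b) Let $b$ be a large integer, and let $p$ run through the primes in $(b^l/2,b^l)$. Their number is $\asymp b^l/\log b$. For a suitable integer $s\asymp b(\log b)^{-1/l}$, we can assign to them distinct points $x_p\in s^{-1}\ZZ^l\cap\frac12U$.

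Write $p=\sum_{i=1}^la_ib^{i-1}$ in base $b$. The linear forms
\[
bu_1-u_2,\quad\ldots,\quad bu_{l-1}-u_l,\quad a_1u_1+\cdots+a_lu_l
\]
have determinant $\pm p$, so the inverse of their matrix has entries $O(1/b)$. Add integers to them to get affine functions $y_1,\ldots,y_l$ with values in $[0,1)$ at $x_p$. Set
\[
G_p=\min\{y_1,\ldots,y_l,1-y_1-\cdots-y_l\},\qquad T_p=\{G_p\geq0\}.
\]
The simplex $T_p$ lies within distance $O(1/b)=o(1/s)$ of $x_p$. So the $T_p$ are disjoint and contained in $U$. With the Euclidean norm, $|G_p(u)|\ll1+b|u-x_p|$. As in (\ref{Tent}), the integral of $G_p$ over $T_p$ is $1/((l+1)(l+1)!\,p)$.

For a positive integer $\kappa$, the affine functions
\[
\Lambda_p(u)=\lfloor\kappa bs|x_p|^2\rfloor-2\kappa bs\,x_p\cdot u
\]
have integer coefficients. Let $u\in T_p$, $p'\neq p$ and $\delta=|u-x_{p'}|$. For large $b$, we have $\delta\geq3/(4s)\geq1/b$ and $|u-x_p|\leq\delta/3$. Hence
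\[
\Lambda_{p'}(u)-\Lambda_p(u)\geq\tfrac89\kappa bs\delta^2-1\geq\tfrac23\kappa b\delta-1>|G_p(u)|+|G_{p'}(u)|,
\]
once $\kappa$ is a large enough constant. Define
\[
\Phi_1=\min_p(\Lambda_p+G_p),\qquad\Phi_2=\min\{\Phi_1,\min_p\Lambda_p\}.
\]
By the last inequality, $\Phi_1-\Phi_2=G_p$ on $T_p$. Outside the $T_p$, all the $G_p$ are negative, so $\Phi_1=\Phi_2$. Thus
\[
\int(\Phi_1-\Phi_2)\,du=\frac1{(l+1)(l+1)!}\sum_p\frac1p.
\]
The denominator is divisible by $\prod p$, whose logarithm is $\asymp b^l$. The slopes of $\Phi_1$ and $\Phi_2$ are $O(bs)$. They lie in $[-n,n]^l$ if $b=\lfloor c_0n^{1/2}(\log n)^{1/(2l)}\rfloor$ with $c_0>0$ small, and then $b^l\asymp\sqrt{n^l\log n}$.
\end{proof}

\section{Proof of the main theorems}\label{PF}

We keep the notation of the introduction.

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{MT1}]
By (\ref{Global}), it suffices to prove the assertion for each local height $\lambda_v(Z)$. Let $F/K_v$ be an extension as in the definition of $e$ and $m$, with ramification index $e_v$. The local height for the normalized valuation of $F$ is $\lambda_F(Z)=e_v\lambda_v(Z)$. If $r_v=0$, then $A_F$ has good reduction and $\lambda_F(Z)\in\ZZ$.

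Assume $r_v\geq1$. Insert the expression for $2m\hat L$ from Proposition \ref{Dec} and expand. By Lemma \ref{Trunc}, $(2m)^{d+1}\lambda_F(Z)$ is an integer plus an integer linear combination of the numbers $\int_{[0,1]^l}J_Z$, where $1\leq l\leq d+1$ and
\begin{equation}\label{J}
J_Z(t)=\big\langle\OO(\min\{f_{\nu_1},t_1\}),\ldots,\OO(\min\{f_{\nu_l},t_l\}),\overline M,\ldots,\overline M\big|Z_F\big\rangle.
\end{equation}
There are three cases.

\emph{The case $l\leq r_v$.} Then $l\leq\rho$. The function $J_Z$ is piecewise integral by Lemma \ref{Trunc}. For each $i$, it is the integral of $\min\{f_{\nu_i},t_i\}$ against the measure formed from the other $d$ metrized line bundles. By Proposition \ref{Dec}, this measure has total variation $O_g(m^d\deg_LZ)$. So the slopes of $J_Z$ on the cube satisfy the same bound. By Lemma \ref{Upper}(a), the denominator of $\int J_Z$ divides $P_\rho(C_gm^d\deg_LZ)$.

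\emph{The case $l>r_v+1$.} By Lemma \ref{Local}, $J_Z(t)=0$ for rational $t$. Hence $J_Z=0$.

\emph{The case $l=r_v+1$.} We claim that $\int J_Z$ has a denominator depending only on $r_v$. Consider the maps $I_Z$ of Lemma \ref{Local}, for all data $(F,A,L,Z)$ of this toric rank. If they all vanish, there is nothing to prove. Otherwise, fix once and for all a non-zero one, $I_0$, and a tuple $\boldsymbol\psi$ of piecewise integral functions with $I_0(\boldsymbol\psi)\neq0$. By Lemma \ref{Local}(b),
\[
I_Z=\frac{I_Z(\boldsymbol\psi)}{I_0(\boldsymbol\psi)}\,I_0,\qquad\text{so}\qquad\int J_Z=\frac{I_Z(\boldsymbol\psi)}{I_0(\boldsymbol\psi)}\int J_0,
\]
where $J_0$ is the function (\ref{J}) for the fixed data and the same indices $\nu_1,\ldots,\nu_l$. Both $I_Z(\boldsymbol\psi)$ and $I_0(\boldsymbol\psi)$ are integers, by (R1). The finitely many numbers $\int J_0$ are rational, by Lemmas \ref{Trunc} and \ref{Upper}(a). This proves the claim. Since $1\leq r_v\leq g$, the relation (\ref{Absorb}) lets us absorb this denominator by enlarging $C_g$.
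\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{MT2}]
The upper bound in (\ref{LCM}) follows from Theorem \ref{MT1} and (\ref{Absorb}). For (\ref{MAX}), note that only finitely many places have $r_v\geq1$. By the preceding proof and Lemma \ref{Trunc}, a fixed positive integer multiple of $h(Z)$ is congruent modulo $\ZZ$ to an integer combination of boundedly many integrals
\[
\int_{[0,1]^l}\Phi,\qquad l\leq\rho,\quad\Phi\in\mathcal C_l(a\deg_LZ),
\]
with $a$ independent of $Z$. Apply Lemma \ref{Upper}(b).
\end{proof}

\subsection{Lower bounds}

Assume $r\geq1$ and $0\leq d<g$. Take $v,Y,z_j,\tau,\eta,\gamma$ as in Proposition \ref{Coord}. Choose $0<\varepsilon<1$ so that $\eta=\gamma\,du$ on $3U$, where $U=(-\varepsilon,\varepsilon)^\rho$. Define $\mathcal I(n)$ with this $U$ and with $l=\rho$.

\begin{prop}\label{Real}
There is a positive integer $a$ with the following property. For every integer $n\geq1$ and every $x\in\mathcal I(n)$, there are subvarieties $Z_1,Z_2$ of dimension $d$ and degree at most $an$ such that
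\[
h(Z_2)-h(Z_1)\equiv n_v\gamma x\pmod\ZZ.
\]
If $d\geq1$, they can be taken geometrically integral.
\end{prop}
\begin{proof}
Write $x=\int(\Phi_1-\Phi_2)\,du$. The two functions take the same integer value at $(1,0,\ldots,0)$. After subtracting it, we have $|\Phi_i|\leq C_1n$ on the support of $\eta$, where $C_1$ depends only on $\eta$.

We will lift $\Phi_i$ to a Laurent polynomial in the $z_j$. To prevent cancellation over the polytopes of lower dimension, we add a term that dominates away from $U$. Fix a large integer $b\geq2$, independent of $n$ and $x$. Choose integers $c_j^\pm\in[\frac32\varepsilon b,\frac52\varepsilon b]$ such that no two of the $2\rho$ functions $c_j^\pm\pm bu_j$ coincide identically on one of the polytopes in Proposition \ref{Coord}(a). This is possible, because each successive choice has to avoid only boundedly many values. Let $\Phi_0$ be the minimum of these functions. For large $b$,
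\[
\Phi_0>C_1\ \text{ on }U,\qquad\Phi_0<-C_1\ \text{ outside }3U.
\]

Let $\pi\in K$ be a uniformizer at $v$. For $\Phi=\min_\alpha\{c_\alpha+\alpha\cdot u\}$, write $[\Phi]=\sum_\alpha\pi^{c_\alpha}z^\alpha\in K(Y)$. Put $R_i=[\Phi_0]^n+[\Phi_i]$ for $i=1,2$. We claim that
\[
v(R_i)=\min\{n\Phi_0,\Phi_i\}\circ\tau\qquad\mu_v\text{-almost everywhere}.
\]
First, $v([\Phi_0])=\Phi_0\circ\tau$ almost everywhere, by the choice of the $c_j^\pm$. Outside $\tau^{-1}(3U)$, we have $v([\Phi_i])\geq\Phi_i\circ\tau>n\Phi_0\circ\tau$. On $3U$, the measure $\eta$ is a multiple of Lebesgue measure, and the affine functions defining $n\Phi_0$ and $\Phi_i$ have distinct slopes. So the minimum is attained only once almost everywhere. The claim follows.

On $U$ we have $n\Phi_0>\Phi_i$, and outside $U$ we have $\Phi_1=\Phi_2$. Hence
\begin{equation}\label{Diff}
\int\big(v(R_1)-v(R_2)\big)\,d\mu_v=\gamma x.
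\end{equation}

Write $z_j=s_j/s_0$, with $s_j\in H^0(Y,a_0L)$ and $a_0L$ very ample. Put $\sigma=(s_0^\rho s_1\cdots s_\rho)^b$ and $a_1=2\rho ba_0$. Then $\sigma^nR_i$ is a non-zero element of $H^0(Y,a_1nL)$. By weak approximation, there are sections $\theta_i\in H^0(Y,a_1nL)$ arbitrarily close to $\sigma^nR_i$ at $v$, and to $\sigma^n$ at all the other places of bad reduction.

We can require $Z_i={\rm div}\,\theta_i$ to be integral. If $d\geq1$, the sections satisfying the approximation conditions are Zariski dense, and Bertini's theorem makes $Z_i$ geometrically integral. If $d=0$, the generic hyperplane section of the curve $Y$ is a single separable point, so integrality holds on a separable Hilbert subset. The field $K$ is Hilbertian, and its separable Hilbert subsets satisfy weak approximation \cite[Lemma 3.4]{Gey78}.

We have $\deg_L(Z_i)=a_1n\deg_L(Y)$. Subtract the formulas (\ref{Induction}) for $\theta_2$ and $\theta_1$. The places of good reduction contribute an integer. By (\ref{LC}), the bad places other than $v$ contribute zero. By (\ref{LC}) and (\ref{Diff}), the place $v$ contributes $n_v\gamma x$.
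\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{MT2}]
For large $n$, the set $\mathcal I(n)$ contains a non-zero rational number. So $n_v\gamma$ is rational, by Theorem \ref{MT1} and Proposition \ref{Real}. Let $\gamma_1\geq1$ be its numerator.

By Proposition \ref{Real}, $\gamma_1N_{\rm lcm}(2an)$ is a common denominator of $\mathcal I(2n)$. By Lemma \ref{Lower}(a), it is divisible by $P_\rho(n)$. Take $n=\gamma_1n'$ and use (\ref{Absorb}). For all large integers $n'$, we get
\[
P_\rho(n')\ \big|\ N_{\rm lcm}(2a\gamma_1n'),
\]
which gives the lower bound in (\ref{LCM}).

Similarly, every $x\in\mathcal I(n)$ satisfies $\den(x)\leq\gamma_1N_{\max}(an)^2$. Lemma \ref{Lower}(b) now gives the lower bound in (\ref{MAX}). For $d\geq1$, only geometrically integral subvarieties were used.
\end{proof}

\end{document}
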